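\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\n}{{(n)}}
\newcommand{\Sf}{S^4_\theta}
\newcommand{\Ss}{S^7_{\theta'}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The noncommutative Hopf fibration\\ and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Landi and van Suijlekom that, for every real $\theta$, the inclusion $\A(\Sf)\hookrightarrow\A(\Ss)$ is a faithfully flat $\A(SU(2))$-Hopf-Galois extension which is not cleft. A cleaving map would produce an ordinary closed $3$-form on the classical $7$-sphere with nonzero integral over a Hopf fibre, and Stokes' theorem forbids this. The only other input is the representation theory of $SU(2)$. The indices of the twisted Dirac operators, on which the original proof rests, are recovered separately without a local index formula.
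\end{abstract}

\section{Introduction}

The Hopf bundle $S^7\to S^4$ is non-trivial for a simple reason: its fibre $SU(2)$ is a boundary in $S^7$, whereas a trivialization would extend the volume form of the fibre to a closed form on the total space. Landi and van Suijlekom \cite{LS05} deformed this bundle to one over the sphere $\Sf$ of Connes and Landi \cite{CL01}. Their theorem says that the resulting inclusion $\A(\Sf)\hookrightarrow\A(\Ss)$ is a Hopf-Galois extension for $\A(SU(2))$, that it is faithfully flat, and that it is not cleft.

The purpose of this paper is to show that the classical reason still applies after deformation. Elements of $\A(\Ss)$ give functions on the ordinary $7$-sphere with values in a noncommutative torus \cite{NO97,CD02}, and the torus has a trace. The classical argument needs no more commutativity than a trace provides.

In \cite{LS05}, injectivity of the canonical map and faithful flatness come from a theorem of Schneider \cite{Sch90}. Cleftness is excluded by an index computation, which uses the Connes-Moscovici formula \cite{CM95}, equivariant heat kernel asymptotics and Chern characters up to degree four. Other routes are known. Aschieri, Bieliavsky, Pagani and Schenkel \cite{ABPS17} derive principality from the classical case through a general theory of twists. Non-triviality of the instanton module follows from the Chern-Connes pairing computed by Aschieri and Bonechi \cite{AB02}, who first develop a differential and integral calculus on the deformed sphere. It also follows from Peterka's classification of projective modules by clutching and $K$-theory \cite{Pet13}. These proofs of non-triviality all evaluate an invariant of a projective module over $\Sf$. The proof below needs no such invariant, and it uses no $K$-theory, cyclic cohomology, operator theory or deformed differential calculus.

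In Sect.~\ref{sect:spheres} we fix the algebras and the splitting homomorphism. In Sect.~\ref{sect:hopf} we identify the $SU(2)$-invariants with $\A(\Sf)$ and decompose $\A(\Ss)$ into associated modules.

Sect.~\ref{sect:bundle} proves the theorem. The Galois property and faithful flatness are read off from that decomposition, without Schneider's theorem. This part is an explicit form of standard arguments: the isometries we use occur in \cite{LS05}, and the mechanism is that of strong connections \cite{BH04} and of free actions described by equivariant isometries \cite{SW17}. Our contribution is the proof that the extension is not cleft, Proposition~\ref{prop:cleft}, which depends only on Sect.~\ref{sect:spheres}. Its closest relatives known to us are $K$-theoretic. Baum, D\c{a}browski and Hajac \cite{BDH15} detect the non-triviality of an $SU_q(2)$-bundle by an odd index pairing on the fibre. Passer \cite{Pas15} obstructs equivariant invertible matrices over $\theta$-spheres by evaluating them in noncommutative tori and comparing $K_1$-classes.

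Finally, Sect.~\ref{sect:index} and App.~\ref{app:index}, which the theorem does not need, recover the formula
\[
\ind D_{p_\n}=\tfrac16\,n(n+1)(n+2)
\]
of \cite{LS05} from a unitary equivalence and the Weyl character formula.

\section{Noncommutative spheres and the splitting map}\label{sect:spheres}

Fix $\theta\in\bR$ and put $\mu=e^{\pi i\theta}$, $\lambda=\mu^2$. All algebras are complex and unital. The $*$-algebra $\A(\Sf)$ has normal generators $\alpha,\beta$ and a central self-adjoint generator $x$, subject to
\begin{equation}\label{eq:S4}
\alpha\beta=\lambda\beta\alpha,\qquad \alpha\beta^*=\bar\lambda\beta^*\alpha,\qquad \alpha\alpha^*+\beta\beta^*+x^2=1 .
\end{equation}

The $*$-algebra $P:=\A(\Ss)$ has generators $z^1,\dots,z^4$ and their adjoints $\bar z^1,\dots,\bar z^4$. Give $z^1,z^2$ the \emph{weight} $(1,0)$, give $z^3,z^4$ the weight $(0,1)$, and give adjoints the opposite weights. The relations of \cite{LS05} are then $\sum_i z^i\bar z^i=1$ and
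\begin{equation}\label{eq:comm}
ab=\mu^{r_1s_2-r_2s_1}\,ba
\end{equation}
for generators $a,b$ of weights $r,s$. Thus $P$ is $\bZ^2$-graded, and \eqref{eq:comm} holds for all homogeneous elements. The relations give $u^*u=1$ for the matrix
\[
u=\begin{pmatrix} z^1&z^2\\ -\bar z^2&\bar z^1\\ z^3&z^4\\ -\bar z^4&\bar z^3\end{pmatrix}.
\]
For $w\in SU(2)$ the substitution $R_w(u)=uw$ respects adjoints, weights and the sphere relation, so it defines an action of $SU(2)$ on $P$ by $*$-automorphisms. We write $B$ for the algebra of invariants.

Let $T$ be the polynomial algebra of the noncommutative torus, generated by unitaries $U,V$ with $UV=\mu VU$. It has the basis $e_r=U^{r_1}V^{r_2}$, $r\in\bZ^2$, with $e_re_s=\mu^{-r_2s_1}e_{r+s}$. Since $e_r$ commutes with $e_{-r}$, the functional $\tau(e_r)=\delta_{r,0}$ is a trace, and $\tau(1)=1$.

For each point $\zeta$ of the classical sphere $S^7\subset\bC^4$, the elements
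\[
\zeta^1U,\qquad \zeta^2U,\qquad \zeta^3V,\qquad \zeta^4V
\]
of $T$ satisfy the relations of $z^1,\dots,z^4$. We get a $*$-homomorphism
\[
P\to C^\infty(S^7)\otimes T,\qquad a\mapsto\hat a ,
\]
the splitting homomorphism of \cite{CD02}. The tensor product is algebraic, so no topology on $T$ is involved. Marking classical objects with a circle, we have $\hat u(\zeta)=\Lambda u^\circ(\zeta)$ with $\Lambda=\diag(U,U^*,V,V^*)$. The classical Hopf action is given by $u^\circ(\zeta w)=u^\circ(\zeta)w$. Comparing on generators, we find
\begin{equation}\label{eq:equiv}
\widehat{R_w a}\,(\zeta)=\hat a(\zeta w)\qquad(a\in P).
\end{equation}

\section{Invariants and associated modules}\label{sect:hopf}

We use the following textbook facts. Finite-dimensional representations of $SU(2)$ are completely reducible. The irreducible ones are the unitary representations $\rho_n$ on $\Sym^n(\bC^2)\simeq\bC^{n+1}$, $n\ge0$. Their matrix entries $\rho_{n,kl}$ form a basis of the Hopf algebra $H:=\A(SU(2))$ of polynomial functions on $SU(2)$.

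Let $u^{\otimes n}$ be the $4^n\times2^n$ matrix with entries $u_{i_1k_1}\cdots u_{i_nk_n}$, and let $P_n$ be the span of these entries, with $P_0=\bC$ and $P_{-1}=0$. Then $R_w(u^{\otimes n})=u^{\otimes n}w^{\otimes n}$, so $P=\sum_nP_n$ is a sum of finite-dimensional representations. Averaging with the Haar measure, $E(a)=\int R_w(a)\,\dd w$, is a $B$-linear projection of $P$ onto $B$.

\begin{prop}\label{prop:inv}
There is a $*$-isomorphism $\A(\Sf)\to B$ given by
\begin{gather*}
\alpha\mapsto2(z^1\bar z^3+z^2\bar z^4),\qquad \beta\mapsto2(z^2z^3-z^1z^4),\\
x\mapsto z^1\bar z^1+z^2\bar z^2-z^3\bar z^3-z^4\bar z^4 .
\end{gather*}
\end{prop}

\begin{proof}
Denote the three images by the same letters. The minors $m_{ij}=u_{i1}u_{j2}-u_{i2}u_{j1}$ are invariant because $\det w=1$. By \eqref{eq:comm}, $m_{ii}=0$ and $m_{ji}$ is a multiple of $m_{ij}$, while
\begin{align*}
2m_{12}&=1+x, & 2m_{14}&=\alpha, & 2m_{13}&=-\beta,\\
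2m_{34}&=1-x, & 2m_{32}&=\alpha^*, & 2m_{42}&=\beta^*.
\end{align*}
The weights of $\alpha,\beta,x$ are $(1,-1)$, $(1,1)$, $(0,0)$, so \eqref{eq:comm} yields all the commutation relations of $\A(\Sf)$. In $\alpha\alpha^*+\beta\beta^*$ the cross terms cancel, leaving $4m_{12}m_{34}=1-x^2$. Hence the homomorphism exists, and its image is the algebra generated by the minors.

For surjectivity we follow the classical argument for invariants of $SL_2$. Exchanging two adjacent column indices in $u_{i_1k_1}\cdots u_{i_nk_n}$ changes this monomial by an element of $\sum m_{ij}P_{n-2}$, since \eqref{eq:comm} lets us move a minor to the left. Modulo that space the monomial therefore equals its symmetrization in $k_1,\dots,k_n$, which is an entry of $u^{\otimes n}v$ for some $v\in\Sym^n(\bC^2)$. For $n\ge1$ the representation $\rho_n$ has no nonzero invariant vector, so $E(u^{\otimes n}v)=u^{\otimes n}\int w^{\otimes n}v\,\dd w=0$. Thus $E(P_n)\subset\sum m_{ij}E(P_{n-2})$, and by induction the minors generate $E(P)=B$.

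For injectivity, use \eqref{eq:S4} to write an element of $\A(\Sf)$ as a finite sum $\sum_{j,k\in\bZ}f_{jk}(\alpha\alpha^*,x)\,\alpha^j\beta^k$. Here the $f_{jk}$ are polynomials, and negative powers stand for powers of the adjoint. At the point $\zeta=(\cos s\cos t,\cos s\sin t,\sin s,0)$, with $0<s,t<\pi/2$, we have
\[
\hat\alpha=\sin2s\cos t\;UV^*,\qquad \hat\beta=\sin2s\sin t\;UV,\qquad \hat x=\cos2s .
\]
The $(j,k)$ term becomes $f_{jk}(\sin^22s\cos^2t,\cos2s)$ times a nonzero multiple of $e_{(j+k,\,k-j)}$. These basis vectors are distinct. For an element of the kernel, each $f_{jk}$ therefore vanishes on a nonempty open subset of $\bR^2$, and so is zero.
\end{proof}

We identify $\A(\Sf)$ with $B$ from now on. Choose an isometry $J_n$ of $\bC^{n+1}$ onto the symmetric tensors with $w^{\otimes n}J_n=J_n\rho_n(w)$, and set $u_\n=u^{\otimes n}J_n$. Applying $u^*u=1$ repeatedly, from the middle of the product outwards, gives $(u^{\otimes n})^*u^{\otimes n}=1$. Hence
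\begin{equation}\label{eq:un}
u_\n^*u_\n=1,\qquad R_w(u_\n)=u_\n\rho_n(w).
\end{equation}
In particular $p_\n:=u_\n u_\n^*$ is a projection with entries in $B$. It is the projection so denoted in \cite{LS05}.

Let $M_n$ be the left $B$-module of row vectors $f\in P^{n+1}$ with $R_w(f)=f\rho_n(w)$, that is, of intertwiners from $\rho_n$ to $P$. For $f\in M_n$, equation \eqref{eq:un} shows that
\begin{equation}\label{eq:key}
fu_\n^*\ \text{ has entries in }B,\qquad f=(fu_\n^*)\,u_\n .
\end{equation}
So $f\mapsto fu_\n^*$ is an isomorphism of $M_n$ onto $B^{4^n}p_\n$, with inverse $b\mapsto bu_\n$. Together with the decomposition of $P$ into isotypic components, this proves the next statement.

\begin{prop}\label{prop:modules}
Each $M_n\simeq B^{4^n}p_\n$ is projective, $M_0=B$, and $f\otimes v\mapsto fv$ is an isomorphism of left $B$-modules $\bigoplus_{n\ge0}M_n\otimes\bC^{n+1}\to P$. \qed
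\end{prop}

\section{The principal bundle and its non-triviality}\label{sect:bundle}

View $P\otimes H$ as the algebra of $P$-valued polynomial functions on $SU(2)$. The action becomes the coaction $\Delta_R:P\to P\otimes H$, $\Delta_R(a)(w)=R_w(a)$, whose algebra of coinvariants is $B$.

\begin{defn}
The extension $B\subset P$ is \textbf{Hopf-Galois} if
\[
\chi:P\otimes_BP\to P\otimes H,\qquad a\otimes_Ba'\mapsto(a\otimes1)\Delta_R(a'),
\]
is bijective. It is \textbf{faithfully flat} if the functors $-\otimes_BP$ and $P\otimes_B-$ are exact and faithful. It is \textbf{cleft} if some linear map $j:H\to P$ with $\Delta_R\circ j=(j\otimes\mathrm{id})\circ\Delta$ is invertible for the convolution product.
\end{defn}

\begin{prop}\label{prop:galois}
The extension $B\subset P$ is Hopf-Galois and faithfully flat.
\end{prop}

\begin{proof}
Since the $\rho_{n,kl}$ are a basis of $H$, we may define $\psi:P\otimes H\to P\otimes_BP$ by
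\[
\psi(a\otimes\rho_{n,kl})=\sum_i a\,(u_\n^*)_{ki}\otimes_B(u_\n)_{il}.
\]
Then $\chi\psi=\mathrm{id}$ by \eqref{eq:un}. For $f\in M_n$, equation \eqref{eq:key} gives
\[
\psi\chi(a\otimes_Bf_l)=\sum_k\psi(af_k\otimes\rho_{n,kl})
=\sum_i a\,(fu_\n^*)_i\otimes_B(u_\n)_{il}=a\otimes_Bf_l .
\]
The entries $f_l$ span $P$ by Proposition~\ref{prop:modules}, so $\psi\chi=\mathrm{id}$.

By the same proposition, $P$ is a projective left $B$-module with $B$ as a direct summand. The first property makes $-\otimes_BP$ exact and the second makes it faithful. The involution carries both properties over to $P$ as a right $B$-module.
\end{proof}

\begin{prop}\label{prop:cleft}
The extension $B\subset P$ is not cleft.
\end{prop}

\begin{proof}
Suppose that $j$ is a cleaving map, and let $w_{kl}\in H$ be the matrix entries of the defining representation. Recall that $\Delta w_{kl}=\sum_mw_{km}\otimes w_{ml}$ and $\epsilon(w_{kl})=\delta_{kl}$. Hence the matrix $g=(j(w_{kl}))\in\Mat_2(P)$ satisfies $R_w(g)=gw$, and the convolution inverse of $j$, applied to the $w_{kl}$, is an inverse of $g$. By \eqref{eq:equiv}, $\hat g$ is an invertible element of $C^\infty(S^7)\otimes\Mat_2(T)$ with
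\begin{equation}\label{eq:g}
\hat g(\zeta w)=\hat g(\zeta)\,w .
\end{equation}

Let $\Omega(S^7)$ be the ordinary de Rham algebra with complex coefficients. Applying the trace $\tau\circ\tr$ to the second factor gives a map
\[
\tilde\tau:\Omega(S^7)\otimes\Mat_2(T)\to\Omega(S^7)
\]
which commutes with $\dd$ and vanishes on graded commutators. Form the usual winding number integrand
\[
\omega=\tilde\tau(\eta^3)\in\Omega^3(S^7),\qquad \eta=\hat g^{-1}\dd\hat g .
\]
We have $\dd\eta=-\eta^2$, so $\dd\omega=-\tilde\tau(\eta^4)$. This is zero, because $2\eta^4$ is the graded commutator of $\eta$ and $\eta^3$.

The fibre $F=\{\zeta^3=\zeta^4=0\}$ is the boundary of the four-dimensional hemisphere $\{\zeta\in S^7:\zeta^3\in[0,1],\ \zeta^4=0\}$. By Stokes' theorem, $\int_F\omega=0$.

On the other hand, $w\mapsto(1,0,0,0)\,w$ is a diffeomorphism of $SU(2)$ onto $F$. By \eqref{eq:g} it pulls $\eta$ back to $w^{-1}\dd w$, since the constant factor $\hat g(1,0,0,0)$ cancels. As $\tau(1)=1$, it pulls $\omega$ back to the left-invariant form $\tr\big((w^{-1}\dd w)^3\big)$. On the quaternion units $I,J,K\in su(2)$ this form takes the value $3\tr(I[J,K])=-12$. It is thus a volume form, and $\int_F\omega\ne0$, a contradiction.
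\end{proof}

Propositions~\ref{prop:inv}, \ref{prop:galois} and \ref{prop:cleft} together give the theorem.

\begin{thm}[Landi-van Suijlekom \cite{LS05}]\label{thm:main}
For every real $\theta$, the algebra $\A(\Sf)$ is the algebra of coinvariants of $\A(\Ss)$ under $\A(SU(2))$. The extension $\A(\Sf)\hookrightarrow\A(\Ss)$ is Hopf-Galois, is faithfully flat on both sides, and is not cleft. \qed
\end{thm}

\section{Index of the twisted Dirac operators}\label{sect:index}

Although Theorem~\ref{thm:main} no longer depends on them, the indices computed in \cite{LS05} can also be obtained from the splitting map. General results of this kind are known: see \cite{Yam10} for index pairings under isospectral deformation, and \cite{BLS13,Cac15} for the deformation of equivariant bundles. We give a direct argument for the case at hand.

Multiplying $(\zeta^1,\zeta^2)$ and $(\zeta^3,\zeta^4)$ by two independent phases is the action on $S^7$ of a maximal torus of $Sp(2)=Spin(5)$. This torus acts on the space $\cH^\circ$ of square integrable spinors on the round $S^4$, and it commutes with the Dirac operator $D^\circ$ and the grading $\gamma^\circ$. Label its weight spaces $\cH_r$, $r\in\bZ^2$, so that a function of weight $s$ maps $\cH_r$ into $\cH_{r+s}$. Let $L^2(T)$ be the completion of $T$ in which the $e_r$ are orthonormal. In the description of \cite{CD02}, the spectral triple of $\Sf$ is
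\[
\cH=\bigoplus_r\cH_r\otimes e_r\subset\cH^\circ\otimes L^2(T),\qquad D=D^\circ\otimes1,\qquad\gamma=\gamma^\circ\otimes1 .
\]
An element $b\in B$ acts by multiplication with $\hat b$, which by \eqref{eq:equiv} is a $T$-valued function on $S^4$. Put $D_{p_\n}=p_\n Dp_\n$ on $p_\n\cH^{4^n}$. Its index is that of its component from positive to negative spinors. The sign depends on the orientation, which is fixed in App.~\ref{app:index}.

\begin{lma}\label{lma:unitary}
There is a grading-preserving unitary equivalence between $D_{p_\n}$ and the classical operator $p_\n^\circ D^\circ p_\n^\circ$.
\end{lma}

\begin{proof}
From $\hat u=\Lambda u^\circ$ we get $\hat p_\n=L(p^\circ_\n\otimes1)L^*$, where $L=\Lambda^{\otimes n}$ is a diagonal unitary whose $i$-th entry is a phase times some $e_{r(i)}$. The operator $L^*$ commutes with $D^\circ\otimes1$ and $\gamma^\circ\otimes1$, and it maps $\cH^{4^n}$ onto
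\[
\bigoplus_r\cK_r\otimes e_r,\qquad \cK_r=\bigoplus_{i=1}^{4^n}\cH_{r+r(i)}\subset(\cH^\circ)^{4^n}.
\]
The $\cK_r$ form an orthogonal decomposition of $(\cH^\circ)^{4^n}$ which reduces $D^\circ$ and $\gamma^\circ$. It also reduces $p^\circ_\n$, whose $(i,j)$ entry has weight $r(i)-r(j)$. Applying $L^*$ and then deleting the factors $e_r$ gives the required unitary.
\end{proof}

The classical index is computed in App.~\ref{app:index}, and with Lemma~\ref{lma:unitary} we obtain the following.

\begin{prop}
For every real $\theta$ and every $n\ge1$,
\[
\ind D_{p_\n}=\tfrac16\,n(n+1)(n+2).
\]
\end{prop}

\appendix
\section{The classical index}\label{app:index}

We use Bott's method for homogeneous operators \cite{Bot65}. Write $S^4=G/K$ with $G=Sp(2)$ and $K=SU(2)\times SU(2)$, so that $u^\circ$ is the first quaternionic column of an element of $G$. By \eqref{eq:un}, the range of $p^\circ_\n$ is the homogeneous bundle with fibre $\rho_n\boxtimes\rho_0$. The half-spin bundles have fibres $\rho_1\boxtimes\rho_0$ and $\rho_0\boxtimes\rho_1$, and we orient $S^4$ so that the first is the positive one. We thus have a $G$-equivariant elliptic operator between the bundles with fibres
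\[
W^+=(\rho_1\otimes\rho_n)\boxtimes\rho_0,\qquad W^-=\rho_n\boxtimes\rho_1 .
\]
By Frobenius reciprocity, an irreducible representation $\pi$ of $G$ occurs in their spaces of sections with the finite multiplicities $\dim\Hom_K(\pi,W^\pm)$. The difference $d_\pi$ of these two numbers is therefore the multiplicity of $\pi$ in the kernel minus its multiplicity in the cokernel. The index is $\sum_\pi d_\pi\dim\pi$.

Let $\kappa_k(s)=\sin((k+1)s)/\sin s$ be the character of $\rho_k$. By Weyl's character formula, the irreducible characters of $Sp(2)$, on the maximal torus that it shares with $K$, are
\[
X_{kl}(s,t)=\frac{\kappa_k(s)\kappa_l(t)-\kappa_l(s)\kappa_k(t)}{\kappa_1(s)-\kappa_1(t)},\qquad k>l\ge0 .
\]
The character of $W^+-W^-$ is $(\kappa_1(s)-\kappa_1(t))\kappa_n(s)$, whose first factor cancels the denominator. Orthogonality of characters on $K$ gives
\[
d_{kl}=\int_K\big(\kappa_k(s)\kappa_l(t)-\kappa_l(s)\kappa_k(t)\big)\kappa_n(s)=\delta_{kn}\delta_{l0}.
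\]
Since $\kappa_n(s)=n+1-\frac16n(n+1)(n+2)s^2+O(s^4)$, the index equals
\[
X_{n0}(0,0)=\lim_{s\to0}\frac{\kappa_n(s)-\kappa_n(0)}{\kappa_1(s)-\kappa_1(0)}=\tfrac16\,n(n+1)(n+2).
\]

\end{document}
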